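\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Explore}{\textup{\textsc{Explore}}}
\newcommand{\ScoutSort}{\textup{\textsc{ScoutSort}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\title{Deterministic Generalized Sorting Below the $n^{3/2}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{generalized sorting}, $n$ elements must be sorted using only the comparisons that appear as edges of a known graph $G$, under the promise that elements consecutive in the true order are adjacent in $G$. The randomized query complexity of this problem was recently shown to be $\Theta(n\log n)$. For deterministic algorithms, no bound of $o(n^2)$ was known.

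We give a deterministic algorithm that makes $O(n^{7/5}\log n)$ comparisons on every graph. The recent randomized algorithms first predict the direction of every edge, without using the promise, and then pay for each wrong prediction. We show that any deterministic algorithm of that form costs $\Omega(n^{3/2})$. We also obtain deterministic bounds of $O(\sqrt{mn\log n})$ comparisons on graphs with $m$ edges, and of $w+4n\log n$ comparisons given a prediction with $w$ errors. All bounds count comparisons only; the algorithms use exponential time to choose them.
\end{abstract}

\section{Introduction}

Two basic facts about sorting are that $O(n\log n)$ comparisons suffice, and that randomness is not needed to achieve this. When some comparisons are forbidden, the first fact has just been recovered. Very little is known about what can be done without randomness.

\paragraph{Generalized sorting.}
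We are given a graph $G=(V,E)$ with $n$ vertices and $m$ edges. The vertices have a hidden true order $x_1\prec x_2\prec\cdots\prec x_n$, and a \defn{query} to an edge reveals which of its endpoints comes first. We are \defn{promised} that $\{x_i,x_{i+1}\}\in E$ for every $i<n$. The task is to find the true order with few queries.

Huang, Kannan, and Khanna \cite{HKK} gave a randomized algorithm with $\tilde O(n^{3/2})$ queries, and Kuszmaul and Narayanan \cite{KN} improved this to $O(\sqrt{mn}\log n)$. In 2026, Behnezhad and Ferrante \cite{BF} obtained $\tilde O(n^{4/3})$, Khanna, Putterman, and Song \cite{KPS} obtained $O(n\log^4n)$, and Daliri and Mackey \cite{DM} obtained the optimal expected bound of $O(n\log n)$.

All of these algorithms are randomized, and their analyses fix the order before the random choices are made. The deterministic bounds we know of apply to special cases. Matching nuts and bolts, where the graph is complete bipartite, takes $O(n\log n)$ comparisons \cite{ABFKNO,KMS}. Graphs with only $q$ missing edges take $O((q+n)\log n)$ queries \cite{BR}. Given a predicted direction for every edge, with $w\ge1$ of the predictions wrong, $O(nw)$ queries suffice \cite{LRSZ}. To our knowledge, no deterministic algorithm was known to make $o(n^2)$ queries on all graphs.

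\paragraph{This paper.}
Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that sorts every graph with
\[
O(n^{7/5}\log n)
\]
queries in the worst case. The bound therefore holds even against an adversary who knows the algorithm and makes up the order as the queries arrive.

There is a concrete obstacle at $n^{3/2}$. The algorithms of \cite{KN,BF,KPS,DM} first predict all edge directions, and then call the repair algorithm of Lu, Ren, Sun, and Zhang \cite{LRSZ}, which makes $O(n\log n+w)$ queries. The promise is used only in the repair. We show that a deterministic predictor that does not use the promise must incur $\Omega(n^{3/2})$ queries or errors (Theorem~\ref{thm:lower}). Our algorithm gets past this by interleaving prediction and sorting, so that the part of the order already found decides which edges are worth predicting.

Two further bounds follow from the same tools. Given a prediction with $w$ errors, $w+4n\log n$ deterministic queries suffice (Theorem~\ref{thm:pred}), which closes the gap between the deterministic and randomized bounds of \cite{LRSZ}. Without a prediction, $O(\sqrt{mn\log n})$ deterministic queries suffice (Theorem~\ref{thm:sparse}), so the worst-case query bound of \cite{KN} needs no randomness at any density.

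These are results about query complexity. As in \cite{DM}, the computation between queries enumerates orders and takes exponential time. We do not show that the exponent $7/5$ is optimal.

\paragraph{Other related work.}
Several of our ingredients have earlier sources. Concentrating on vertices whose remaining in-degree appears to be small is an idea of \cite{HKK}. Our exploration process extends the repair algorithm of \cite{LRSZ}. From that paper we take the use of incomparable in-neighbors as certificates, and the idea of making the evolution of the process independent of its random choices. Jiang, Wang, Zhang, and Zhang \cite{JWWZ} previously adapted randomized prediction and repair to orientations of bounded width. We also use backwards analysis \cite{Seidel}, pessimistic estimators \cite{Raghavan}, and a variant of weighted majority \cite{LW} in the spirit of deterministic apple tasting \cite{CM}. The main new step is the \emph{scout}, which locates the vertices on which sampling has failed in large batches.

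\subsection{Roadmap}
Section~\ref{sec:overview} explains the ideas informally. Section~\ref{sec:main} presents the algorithm and proves the main theorem. Section~\ref{sec:lower} proves the lower bound for prediction, and Section~\ref{sec:sparse} derives the two further upper bounds. Appendix~\ref{sec:code} contains pseudocode.

\section{Technical Overview}\label{sec:overview}

We ignore constants and logarithmic factors in this section.

\paragraph{What replaces randomness.}
There are only $n!$ orders. So if a random sample is misleading with probability $2^{-s}$, one can choose samples deterministically so that, under every order, only about $n/s$ of them are misleading. The trouble is that a single misjudged vertex can cost $n$ queries. Taking $s$ samples at each vertex then costs $ns+n^2/s\ge n^{3/2}$ in total. To do better, we must deal with many misjudged vertices for the price of one.

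\paragraph{Predicting just in time.}
We discover the vertices in increasing order and remove them. A cheap first prediction gives each vertex a list of supposed in-neighbors, which shrinks as vertices are removed. A vertex among the next $D$ has fewer than $D$ true in-neighbors left, so its list is either short or mostly wrong. We watch for the second case with samples of size $s$. In either case we \emph{open} the vertex, meaning that we predict the edges left on its list again, more accurately. Only about $nD$ edges are ever predicted again, at a total cost of $n\sqrt D$ queries and errors.

If the next $D$ vertices were all open, a repair process on the open vertices would find them with about $n$ further queries. However, about $n/s$ vertices over the whole execution have misleading samples and stay closed until their turn. We call them \emph{sleepers}. Each one breaks the path that the repair process is following.

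\paragraph{Scouting past the sleepers.}
Once every $D$ removals we start a more expensive repair process, the scout. It spends $nr$ queries and can follow a path with $r$ breaks. The scout does not tell us which vertices come next, because it also finds many irrelevant paths. What it provides is a short description of the answer. The true order up to the $r$-th sleeper consists of at most $2r$ pieces, and the scout's information determines each piece from its two endpoints. So this stretch is one of only $n^{4r}$ known sets, which we call \emph{forecasts}.

Each closed vertex now takes a sample of about $r$ entries from its list. If most of them come after the vertex, we open it. If most come before it and are not concentrated in any one forecast, then it cannot be among the next $r$ sleepers. Otherwise it samples again.

The point that needs care is that the forecasts keep changing, and an adversary may try to steer them toward our samples. We design the scout so that its entire future is a function of the true order alone. We can then guard each sample against all of the scout's future forecasts, and resampling is rare.

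\paragraph{Balancing the costs.}
One run of the ordinary repair process now gets past $r$ sleepers. The total cost is
\[
ns+n\sqrt D+\frac nD\cdot nr+\frac{n}{sr}\cdot n,
\]
which is $n^{7/5}$ for $r=n^{1/5}$, $s=n^{2/5}$, and $D=n^{4/5}$.

\section{Deterministic Generalized Sorting}\label{sec:main}

\subsection{Algorithm Design}\label{sec:design}

\paragraph{Conventions and notation.}
Logarithms are base $2$, and $\Lambda=n\log n$, so that $n!\le2^\Lambda$. An \defn{order} is any of the $n!$ linear orders on $V$, whether or not it satisfies the promise. Edges are directed from the earlier endpoint to the later one, and directed paths refer to the true directions. We store all answers, so no edge is paid for twice.

The algorithm \defn{removes} $x_1,x_2,\ldots$ in this order, and $R$ denotes the set of remaining vertices. Thus $G[R]$ always satisfies the promise. An \defn{initial segment} of a set consists of its first few elements under $\prec$. Our parameters are
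\[
r=\lceil n^{1/5}\log n\rceil,\qquad s=\lceil n^{2/5}\rceil,\qquad D=\lceil n^{4/5}\log n\rceil,\qquad t=\lceil24r\log n\rceil .
\]
In the main algorithm we assume that $n$ exceeds a sufficiently large constant; in particular, $t\le s$ and $D\le n$.

We state four propositions as we describe the algorithm, and prove them in Subsections~\ref{sec:correct} and~\ref{sec:analysis}.

\paragraph{Predicting edges.}
The first tool trades queries against errors.

\begin{proposition}\label{prop:predict}
Let $Q,W\ge\Lambda$ and $QW\ge M\Lambda$. There is a deterministic predictor that receives edges one at a time and irrevocably assigns a direction to each. On any adaptively chosen sequence of at most $M$ edges, it makes at most $2Q$ queries and at most $4W$ wrong predictions.
\end{proposition}

\paragraph{Exploring a predicted graph.}
The process $\Explore(U,k)$ takes an integer $k\ge1$ and a set $U\subseteq R$ such that every edge of $G[U]$ has a predicted direction. It maintains a set $A\subseteq U$ of \defn{settled} vertices, initially empty. It knows the true direction of every edge of $G[U]$ that is predicted to point to a settled vertex. Let $<_A$ be the transitive closure of these true directions. A set $B\subseteq U$ is \defn{narrow} if $B\cap R$ does not contain $k+1$ vertices that are pairwise incomparable under $<_A$.

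At the start, each $v\in U$ arranges its predicted in-neighbors in $U$ into a sequence, by a rule given in Subsection~\ref{sec:analysis}. Over the life of the process, $v$ reads this sequence at most once, from left to right. It keeps the set $B_v$ of entries read so far that truly precede it.

The process works in \defn{sweeps}, during which $A$ and $R$ are held fixed. In a sweep, each $v\in(U\cap R)\setminus A$ continues reading for as long as entries are left and $B_v$ is narrow. Reading $u$ needs no query if $u\notin R$, or if $u<_Au'$ for some $u'\in B_v$, since then $u\prec v$. Otherwise we query $\{u,v\}$. At the end of the sweep, all such $v$ that have finished their sequences with $B_v$ narrow are added to $A$ together. The process \defn{pauses} after a sweep that adds nothing. It can be resumed after each removal from $R$.

\begin{proposition}\label{prop:explore}
The process $\Explore(U,k)$ has the following properties.
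\begin{enumerate}
\item[(a)] At any pause, if an initial segment of $U\cap R$ is the union of at most $k$ directed paths, then each of these paths is a chain of $<_A$.
\item[(b)] Fix $U$, the prediction, and the starting value of $R$. The values of $A$, $<_A$, and $R$ in successive sweeps depend only on the true order, and not on how the sequences are arranged.
\item[(c)] The sequences can be arranged, deterministically and without queries, so that the process queries at most $(2k+2)\Lambda$ correctly predicted edges over its whole life.
\end{enumerate}
\end{proposition}

\paragraph{Extracting a prefix.}
Exploration may find many chains. The next tool identifies the one with which the true order begins.

\begin{proposition}\label{prop:extract}
Suppose we know a partial order $<$ on $R$ that agrees with $\prec$. Let $Y$ be the longest initial segment of $R$ that is a chain of $<$. With $O(\Lambda)$ deterministic queries we can find, in sorted order, an initial segment of $R$ that contains $Y$.
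\end{proposition}

\paragraph{Lists and opening.}
The algorithm begins by applying Proposition~\ref{prop:predict} to all edges, with $M=n^2$, $Q=n\Lambda/D$, and $W=nD$. The predicted later endpoint of an edge is its \defn{owner}. The \defn{list} of a vertex $v\in R$ is
\[
L(v)=\{u\in R:\{u,v\}\text{ is an edge owned by }v\}.
\]
An entry $u\in L(v)$ is \defn{early} if $u\prec v$, and \defn{late} otherwise. Lists only shrink, and initially they contain at most $4nD$ late entries in total.

Every vertex starts out \defn{closed}. To \defn{open} $v$, we pass the edges between $v$ and $L(v)$ to a \defn{second predictor}. This is a single instance of Proposition~\ref{prop:predict}, shared by the whole execution, with
\[
M=M_2:=48nD+n^2/r,\qquad Q=W=\sqrt{M_2\Lambda}.
\]
Open vertices stay open. Every edge between two open vertices of $R$ was passed to the second predictor when its owner was opened. All calls to \Explore{} use the second predictor's directions.

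\paragraph{The scout and its forecasts.}
The algorithm runs in \defn{phases}. Each phase has one instance of $\Explore(U,r)$, called its \defn{scout}. Using the scout's relation $<_A$, define for $a,b\in V$
\[
[a,b]=\{a,b\}\cup\{u:a<_Au<_Ab\}.
\]
Suppose that the scout is paused, and let $P$ be the set of vertices removed so far in the phase. A \defn{forecast} is a set of size at most $D$ of the form
\[
P\cup[a_1,b_1]\cup\cdots\cup[a_{2r},b_{2r}],
\]
where pairs may repeat. There are at most $n^{4r}$ forecasts at each pause.

For any order $\pi$, we can simulate the scout from its start without making queries. We answer according to $\pi$, and remove the vertices that remained at the start of the phase in the order given by $\pi$. Let $\mathcal F_\pi$ be the family of all forecasts at pauses of this simulation with fewer than $D$ removals. Then $|\mathcal F_\pi|\le Dn^{4r}$, and $\mathcal F_\pi$ is known as soon as the scout starts. By Proposition~\ref{prop:explore}(b), if $\pi$ is the true order, then $\mathcal F_\pi$ contains every actual forecast made before the $D$-th removal of the phase.

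\paragraph{Polls.}
A \defn{poll} of size $z$ at a closed vertex $v$ selects $z$ entries of $L(v)$ and compares them with $v$. Entries may repeat and are counted with multiplicity. The poll \defn{passes} if at least half of its entries are early. Otherwise it \defn{fails}, and we open $v$ immediately. A \defn{long} poll has size $s$, and a \defn{short} poll has size $t$. We will only poll vertices with $|L(v)|\ge8D$.

For each order $\pi$, the \defn{traps} of a poll are the following subsets of $L(v)$:
\begin{itemize}
\item the set of entries before $v$ in $\pi$, and the set of entries after $v$ in $\pi$, each provided that its size is at most $|L(v)|/8$;
\item for a short poll, also $Y\cap L(v)$ for every $Y\in\mathcal F_\pi$.
\end{itemize}
For each $\pi$ there are at most $1+Dn^{4r}\le n^{6r}$ traps, and each has size at most $|L(v)|/8$. The poll is \defn{trapped under $\pi$} if one of these traps contains at least half of its entries. We say simply \defn{trapped} when $\pi$ is the true order.

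\begin{proposition}\label{prop:poll}
The entries of the polls can be selected deterministically so that, among the first $n^3$ polls, the trapped ones have total size at most $16\Lambda$.
\end{proposition}

A closed vertex is \defn{cleared} if it has had a short poll in the current phase, and every current forecast contains fewer than half of the entries of its latest short poll. A vertex can stop being cleared when the forecasts change.

\paragraph{The phases.}
After the first prediction, our algorithm \ScoutSort{} repeats the following phase until $R$ is empty.
\begin{enumerate}
\item Consider each closed $v\in R$. If $|L(v)|\le16D$, open $v$. Otherwise, give $v$ a long poll if it has never had one, or if $L(v)$ has shrunk to at most $15/16$ of its size at the last one.
\item Let $U$ be the set of open vertices in $R$. Start the scout $\Explore(U,r)$ and run it until it pauses. Vertices opened later in the phase are not added to $U$.
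\item While $R\neq\emptyset$ and fewer than $D$ vertices have been removed in this phase, perform a \defn{round}:
\begin{enumerate}
\item Give short polls to each closed $v\in R$ for as long as it is neither open nor cleared.
\item Let $U'$ be the set of all open vertices in $R$. Run a new instance of $\Explore(U',1)$ until it pauses. Apply Proposition~\ref{prop:extract} to the partial order it has found.
\item Remove the vertices of the resulting initial segment one at a time. After each removal, resume the scout until it pauses.
\end{enumerate}
\end{enumerate}
A vertex that is closed after Step 1 has more than $16D$ entries on its list, and loses fewer than $D$ of them before any round of the phase begins. So every polled vertex has $|L(v)|\ge8D$, as required. There are at most $\lceil n/D\rceil$ phases.

\subsection{Algorithm Correctness}\label{sec:correct}

\begin{proof}[Proof of Proposition~\ref{prop:explore}(a) and (b)]
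Let $C(v)$ be the set of predicted in-neighbors of $v$ in $U$ that truly precede $v$. We claim that a sweep settles $v\in(U\cap R)\setminus A$ if and only if $C(v)$ is narrow. If $C(v)$ is narrow, then so are all of its subsets, so $v$ finishes its sequence and is settled. Conversely, a vertex that has finished its sequence has $B_v=C(v)$. This criterion does not involve the arrangement of the sequences, and (b) follows by induction on the sweeps.

For (a), let $Y$ be the initial segment in question. Any edge with both endpoints settled is predicted to point to a settled vertex, so its true direction belongs to $<_A$. It is therefore enough to show that $Y\subseteq A$. Suppose not, let $v$ be the first unsettled vertex of $Y$, and let $Y'$ be the part of $Y$ before $v$. Each of the given paths meets $Y'$ in an initial subpath, all of whose vertices are settled. Hence $Y'$ is a union of at most $k$ chains of $<_A$. Since $C(v)\cap R\subseteq Y'$, the set $C(v)$ is narrow, and the last sweep would have settled $v$. This is a contradiction.
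\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extract}]
We output vertices in increasing order, and write $R'\subseteq R$ for those not yet output. Two operations take at most $n$ queries each.

First, we can find the first vertex of $R'$, as in \cite{KN}. Start at any vertex. While the current vertex has an unseen neighbor in $R'$, compare the two and keep the earlier one. The final vertex precedes all the other vertices seen, and hence all of its neighbors in $R'$. By the promise it is first in $R'$.

Second, we can test whether a known chain $Z\subseteq R'$ is an initial segment of $R'$. Compare each $u\in R'\setminus Z$ with its last neighbor in $Z$, if it has one. If $Z$ is an initial segment, then $u$ comes later in every comparison. Conversely, if $u$ always comes later, then no edge enters $Z$ from $R'\setminus Z$. The Hamiltonian path of $G[R']$ then cannot enter $Z$, so $Z$ is an initial segment.

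For $u\in R$ let $K(u)=\{u\}\cup\{v\in R:v<u\}$. If $u\in Y$, then $K(u)$ is exactly the initial segment of $R$ ending at $u$. We maintain a set $S$ of candidates with $Y\cap R'\subseteq S\subseteq R'$. Initially $S$ consists of all $u$ for which $K(u)$ is a chain of $<$. While $S\neq\emptyset$, define
\[
Z=\{v\in R':v\in K(u)\text{ for more than half of the }u\in S\}.
\]
Any two members of $Z$ lie in a common $K(u)$ with $u\in S$, so $Z$ is a chain of $<$. Test whether $Z$ is an initial segment of $R'$; the empty set counts as one.

If it is not, let $z$ be its last element, and observe that $Z=K(z)\cap R'$. Discard every candidate $u$ with $z\in K(u)$. These are more than half of $S$. None of them is in $Y$, since otherwise $z\in Y$ and $K(z)\cap R'$ would be an initial segment of $R'$.

If it is, output $Z$, and stop if nothing is left. Otherwise find the next vertex $y$ and output it. Keep only those candidates $u$ that have not been output and satisfy $y\in K(u)$. This keeps all of $Y\cap R'$. Since $y\notin Z$, it keeps at most half of $S$.

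After at most $1+\log n$ iterations, $S$ is empty and all of $Y$ has been output.
\end{proof}

Vertices are removed only as directed by Proposition~\ref{prop:extract}, so they are removed in the true order. We next show that every round makes substantial progress. The \defn{window} $X$ of a phase consists of the first $\min(D,|R|)$ vertices of $R$ at the start of the phase. The phase ends with the round in which the last vertex of $X$ is removed. The \defn{sleepers} of the phase are the vertices of $X\setminus U$, where $U$ is the set from Step 2. They keep this name even after they are opened.

\begin{lemma}\label{lem:wake}
When Step 3(a) finishes, the first $r$ sleepers still in $R$ are open. If fewer than $r$ sleepers remain, then all of them are open.
\end{lemma}
\begin{proof}
Let $v$ be one of these sleepers, and let $Y$ be the initial segment of $X$ ending at $v$. We show that $Y$ is a current forecast. We have $|Y|\le D$ and $Y=P\cup(Y\cap R)$. The set $Y\cap R$ contains at most $r$ sleepers and ends with one. So its other vertices form at most $r$ runs of consecutive vertices of the true order.

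By the promise, each run is a directed path. The union of the runs is $Y\cap R\cap U$, which is an initial segment of $U\cap R$. By Proposition~\ref{prop:explore}(a), each run is a chain of the scout's relation $<_A$. Since $<_A$ agrees with $\prec$, a run from $a$ to $b$ is exactly $[a,b]$. Each sleeper $a$ forms the set $[a,a]$. Thus $Y$ is a forecast.

Suppose that $v$ is still closed. Then $v$ is cleared, and its latest short poll passed. At least half of the entries of that poll precede $v$. These entries were in $R$ at the start of the phase, so they belong to $Y$. This contradicts the definition of being cleared.
\end{proof}

\begin{lemma}\label{lem:progress}
Every completed round either removes at least $r$ sleepers or ends its phase.
\end{lemma}
\begin{proof}
Let $Y$ be the initial segment of $R$ ending at the $r$-th remaining sleeper, or $Y=X\cap R$ if fewer than $r$ sleepers remain. By Lemma~\ref{lem:wake}, we have $Y\subseteq U'$ in Step 3(b). Since $Y$ is a single directed path, it becomes a known chain by Proposition~\ref{prop:explore}(a). By Proposition~\ref{prop:extract}, all of $Y$ is removed.
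\end{proof}

It remains to check that Step 3(a) always finishes. This will follow from Lemma~\ref{lem:polls}, which bounds the number of polls.

\subsection{Analyzing the Query Complexity}\label{sec:analysis}

We first prove the remaining claims from Subsection~\ref{sec:design}. Randomness appears in these proofs only to show that good deterministic choices exist.

\begin{proof}[Proof of Proposition~\ref{prop:predict}]
Let $\varepsilon=\Lambda/Q$ and $\lambda=\Lambda/W$. Both lie in $(0,1]$, and $\varepsilon\lambda M\le\Lambda$. Give every order weight $1$. When an edge arrives, its two directions split the total weight into two parts.

If both parts are at least an $\varepsilon$ fraction of the total, query the edge, predict its true direction, and set the weights of the disagreeing orders to zero. The total weight is multiplied by at most $1-\varepsilon$. Otherwise, predict a heaviest direction, and multiply the weights of the \emph{disagreeing} orders by $1+\lambda$. The total weight is multiplied by at most $1+\varepsilon\lambda$.

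After $q$ queries and $w$ wrong predictions, the true order has weight $(1+\lambda)^w$. Hence
\[
(1+\lambda)^w\le n!\,e^{-\varepsilon q}\,e^{\varepsilon\lambda M}.
\]
Since $\ln(1+\lambda)\ge\lambda/2$, we get $\lambda w/2+\varepsilon q\le2\Lambda$. Therefore $q\le2Q$ and $w\le4W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explore}(c)]
Fix an order $\pi$ and treat it as the true order. Consider the full run of the process, in which all vertices are eventually removed; an actual run is a prefix of it. By part (b), whose proof did not use the promise, the states of the sweeps are fixed regardless of the sequences. Subsets of narrow sets are narrow. Narrow sets stay narrow, because $<_A$ grows and $R$ shrinks. Let $\tau(B)$ be the index of the first sweep in which $B$ is narrow. It exists because $R$ is eventually empty.

Call $u\in B$ \defn{critical for $B$} if either
\begin{enumerate}
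\item[(i)] $\tau(B\setminus\{u\})<\tau(B)$, or
\item[(ii)] in sweep $\tau(B)$, the vertex $u$ is a maximal element of $B\cap R$ under $<_A$.
\end{enumerate}
If any element satisfies (i), then in sweep $\tau(B)-1$ the set $B\cap R$ has an antichain of size $k+1$, and every element satisfying (i) must belong to it. The elements satisfying (ii) form an antichain in a sweep where $B$ is narrow, so there are at most $k$ of them. Thus at most $2k+1$ elements are critical for any $B$.

Fix $v\in U$. Let $u_1,\ldots,u_d$ be the members of $C(v)$ in the order in which they appear in $v$'s sequence, and let $C_i=\{u_1,\ldots,u_i\}$. If $u_i$ is read at all, it is read in sweep $\tau(C_{i-1})$. Indeed, it cannot be read earlier, and in that sweep all of $C_0,\ldots,C_{i-1}$ are narrow.

Suppose that reading $u_i$ costs a query. If $\tau(C_{i-1})<\tau(C_i)$, then $u_i$ satisfies (i) for $C_i$. Otherwise $u_i$ is read in sweep $\tau(C_i)$. Since a query was needed, $u_i$ is then in $R$ and is below no member of $C_{i-1}$, so it satisfies (ii). Hence the number of correctly predicted edges that $v$ queries is at most
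\[
Z_v(\pi)=|\{i:u_i\text{ is critical for }C_i\}|.
\]

Now arrange the sequences independently and uniformly at random. The entries $u_{i+1},\ldots,u_d$ determine the set $C_i$, and they determine which indices greater than $i$ are counted in $Z_v(\pi)$. Given these entries, $u_i$ is uniform in $C_i$, so it is critical with probability at most $(2k+1)/i$. Exposing the entries from last to first gives
\[
\E\big[2^{Z_v(\pi)}\big]\le\prod_{i=1}^d\Big(1+\frac{2k+1}{i}\Big)\le\prod_{i=1}^d\Big(1+\frac1i\Big)^{2k+1}=(d+1)^{2k+1}\le n^{2k+1}.
\]
The function $\tau$ does not depend on the sequences, so for fixed $\pi$ the variables $Z_v(\pi)$ are independent. Summing over all orders,
\[
\E\Big[\sum_\pi2^{\sum_vZ_v(\pi)}\Big]\le n!\cdot n^{(2k+1)n}\le2^{(2k+2)\Lambda}.
\]
So some arrangement has $\sum_vZ_v(\pi)\le(2k+2)\Lambda$ for all $\pi$ simultaneously. The process uses the lexicographically first such arrangement, which it can find without queries.
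\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poll}]
Let $S_\pi$ be the total size of the polls so far that were trapped under $\pi$, and let $\Phi=\sum_\pi2^{S_\pi/8}$. Initially $\Phi=n!$. For each new poll we select entries that minimize the new value of $\Phi$, breaking ties lexicographically. This needs no queries, since the traps for every $\pi$ are known.

Consider a poll of size $z\ge t\ge24r\log n$, and suppose that its entries were independent and uniform in $L(v)$. A given trap would contain at least half of them with probability at most $2^z8^{-z/2}=2^{-z/2}$. The poll would therefore be trapped under a given $\pi$ with probability at most $n^{6r}2^{-z/2}\le2^{-z/4}$. In expectation, $\Phi$ would be multiplied by at most
\[
1+2^{-z/4}\cdot2^{z/8}\le1+n^{-3}.
\]
Our selection does at least as well. Throughout the first $n^3$ polls we thus have $\Phi\le e\cdot n!$, and so $S_\pi\le8(\Lambda+2)\le16\Lambda$ for every $\pi$.
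\end{proof}

We use this bound on trapped polls three times, to control the repeated polls, the vertices opened by mistake, and the sleepers.

\begin{lemma}\label{lem:polls}
The algorithm takes fewer than $n^3$ polls, and their total size is $O(s\Lambda+r\Lambda n/D)$.
\end{lemma}
\begin{proof}
Restrict attention to the first $n^3$ polls, or to all polls if there are fewer. Each vertex has $O(\log n)$ long polls, since its list shrinks by a constant factor between them. These have total size $O(s\Lambda)$. Each vertex has at most one first short poll per phase, and these have total size at most $nt\lceil n/D\rceil=O(r\Lambda n/D)$.

Any other short poll is taken because a current forecast contains at least half of the entries of the same vertex's previous short poll in that phase. This forecast belongs to $\mathcal F_\pi$ for the true order $\pi$. So the previous poll was trapped, even if the forecast only appeared after that poll was taken. Distinct repeated polls are charged in this way to distinct trapped polls of the same size. By Proposition~\ref{prop:poll}, their total size is at most $16\Lambda$.

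The three kinds together account for $O(n^2)$ polls, so the algorithm never reaches $n^3$ polls.
\end{proof}

In particular, Step 3(a) always finishes, and Proposition~\ref{prop:poll} applies to the entire execution.

\begin{lemma}\label{lem:opened}
The second predictor receives at most $M_2=48nD+n^2/r$ edges.
\end{lemma}
\begin{proof}
Each vertex $v$ contributes $|L(v)|$ edges at the moment it is opened. The vertices opened because $|L(v)|\le16D$ contribute at most $16nD$ edges. Any other open vertex was opened by a failed poll.

Those for which more than $1/8$ of $L(v)$ was late contribute at most $8\cdot4nD$ edges, since there are at most $4nD$ late entries. For each of the others, the late entries formed a trap, so the failed poll was trapped. There are at most $16\Lambda/t\le n/r$ trapped polls, and each such vertex contributes at most $n$ edges.
\end{proof}

\begin{lemma}\label{lem:rounds}
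There are at most $16\Lambda/s$ sleepers over all phases, and at most $\lceil n/D\rceil+16\Lambda/(rs)$ rounds.
\end{lemma}
\begin{proof}
Consider a sleeper $v$ at the end of Step 1 of its phase. Since $v$ is closed, it has had a long poll, and its latest long poll passed. Let $L'\supseteq L(v)$ be its list at the time of that poll. By the rules of Step 1,
\[
|L(v)|>\tfrac{15}{16}|L'|\qquad\text{and}\qquad|L(v)|>16D.
\]
Fewer than $|L'|/16$ entries of $L'$ have been removed since the poll. An early entry that has not been removed lies before $v$ in the window, so there are fewer than $D<|L'|/16$ of those. Thus at most $|L'|/8$ entries of $L'$ are early. They formed a trap, and since the poll passed, it was trapped.

A phase removes its whole window, so no vertex is a sleeper twice. Distinct sleepers therefore give distinct trapped polls of size $s$, and there are at most $16\Lambda/s$ of these. The bound on rounds follows from Lemma~\ref{lem:progress}.
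\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
On every $n$-vertex graph and every true order that satisfies the promise, the deterministic algorithm \ScoutSort{} finds the true order using $O(n^{7/5}\log n)$ queries.
\end{theorem}
\begin{proof}
The algorithm removes vertices in the true order, and it terminates by Lemmas~\ref{lem:polls} and~\ref{lem:rounds}. Its queries are accounted for as follows.
\begin{itemize}
\item The first prediction makes at most $2n\Lambda/D$ queries.
\item By Lemma~\ref{lem:opened} and Proposition~\ref{prop:predict}, the second predictor makes at most $2\sqrt{M_2\Lambda}$ queries and $4\sqrt{M_2\Lambda}$ errors. Since answers are stored, all instances of \Explore{} together spend at most $4\sqrt{M_2\Lambda}$ queries on wrongly predicted edges.
\item The polls make $O(s\Lambda+r\Lambda n/D)$ queries, by Lemma~\ref{lem:polls}.
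\item Each of the at most $\lceil n/D\rceil$ scouts queries $O(r\Lambda)$ correctly predicted edges, by Proposition~\ref{prop:explore}(c).
\item In each round, Step 3(b) makes $O(\Lambda)$ further queries, by Propositions~\ref{prop:explore}(c) and~\ref{prop:extract}. The number of rounds is bounded by Lemma~\ref{lem:rounds}.
\end{itemize}
The total is
\[
O\!\left(\sqrt{M_2\Lambda}+s\Lambda+\frac{r\Lambda n}{D}+\frac{\Lambda^2}{rs}\right).
\]
With our parameters $M_2=O(n^{9/5}\log n)$, and each of the four terms is $O(n^{7/5}\log n)$.
\end{proof}

\section{Lower Bound for Deterministic Prediction}\label{sec:lower}

On any graph and for any order, a randomized algorithm can predict all edges with $O(n\log n)$ expected queries and errors \cite{DM}. A short adversary argument shows that this has no deterministic counterpart.

\begin{theorem}\label{thm:lower}
Let $N\ge16$. Suppose that a deterministic algorithm queries edges of $K_{N,N}$ and then predicts the direction of every edge. For some order, its number of queries plus its number of errors is at least $N^{3/2}/32$.
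\end{theorem}
\begin{proof}
Call the two sides $A$ and $B$, and answer as though all of $A$ precedes all of $B$. We may assume that fewer than $N^{3/2}$ queries are made. Then at least $N/2$ vertices of $B$ take part in at most $2\sqrt N$ queries each. Let $B'$ consist of $\lfloor\sqrt N/4\rfloor\ge\sqrt N/8$ of them, and let $A'$ be the set of vertices compared with a member of $B'$. We have $|A'|\le N/2$.

The answers are also consistent with the order $A'\prec B'\prec A\setminus A'\prec B\setminus B'$. The two orders disagree on $|B'|\cdot|A\setminus A'|\ge N^{3/2}/16$ edges. For one of the two orders, the prediction is wrong on at least half of these edges.
\end{proof}

\begin{remark}
The orders in this proof do not satisfy the promise, so Theorem~\ref{thm:lower} is not a lower bound for sorting. It shows that Theorem~\ref{thm:main} cannot be obtained by running a predictor designed for arbitrary orders and then paying for each of its errors.
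\end{remark}

\section{Sorting with Predictions and in Sparse Graphs}\label{sec:sparse}

When a prediction is supplied, a single exploration is enough.

\begin{theorem}\label{thm:pred}
Suppose we are given a direction for every edge, and an unknown number $w$ of these directions are wrong. Then generalized sorting can be solved deterministically with at most $w+4n\log n$ queries.
\end{theorem}
\begin{proof}
Run $\Explore(V,1)$ until it pauses. By the promise, $V$ is a single directed path, so by Proposition~\ref{prop:explore}(a) the relation $<_A$ is the true order. The process queries at most $w$ wrongly predicted edges. By Proposition~\ref{prop:explore}(c), it queries at most $4\Lambda$ others.
\end{proof}

We can now balance prediction against repair, as in \cite{KN}. The resulting bound is better than Theorem~\ref{thm:main} when $m=o(n^{9/5}\log n)$.

\begin{theorem}\label{thm:sparse}
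On a graph with $n$ vertices and $m$ edges, generalized sorting can be solved deterministically with at most $10\sqrt{mn\log n}$ queries.
\end{theorem}
\begin{proof}
If $m\le\Lambda$, query all $m\le\sqrt{m\Lambda}$ edges. Otherwise apply Proposition~\ref{prop:predict} with $M=m$ and $Q=W=\sqrt{m\Lambda}$, followed by Theorem~\ref{thm:pred}. The total is at most $2Q+4W+4\Lambda\le10\sqrt{m\Lambda}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABFKNO} N.~Alon, M.~Blum, A.~Fiat, S.~Kannan, M.~Naor, and R.~Ostrovsky. Matching nuts and bolts. In \emph{SODA}, 1994.
\bibitem{BR} I.~Banerjee and D.~Richards. Sorting under forbidden comparisons. In \emph{SWAT}, 2016.
\bibitem{BF} S.~Behnezhad and S.~Ferrante. Generalized sorting via four-cycles. arXiv:2611.06745, 2026.
\bibitem{CM} Z.~Chase and I.~Mehalel. Deterministic apple tasting. Preprint, 2024.
\bibitem{DM} M.~Daliri and L.~Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.
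\bibitem{HKK} Z.~Huang, S.~Kannan, and S.~Khanna. Algorithms for the generalized sorting problem. In \emph{FOCS}, 2011.
\bibitem{JWWZ} S.~H.-C.~Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang. Algorithms for the generalized poset sorting problem. In \emph{ICALP}, 2024.
\bibitem{KPS} Khanna, Putterman, and Song. Paper on generalized sorting, 2026. Theorem~1.1, as quoted in \cite{DM}.
\bibitem{KMS} J.~Koml\'os, Y.~Ma, and E.~Szemer\'edi. Matching nuts and bolts in $O(n\log n)$ time. \emph{SIAM Journal on Discrete Mathematics}, 11(3):347--372, 1998.
\bibitem{KN} W.~Kuszmaul and S.~Narayanan. Stochastic and worst-case generalized sorting revisited. In \emph{FOCS}, 2021. arXiv:2111.07222.
\bibitem{LW} N.~Littlestone and M.~K.~Warmuth. The weighted majority algorithm. \emph{Information and Computation}, 108(2):212--261, 1994.
\bibitem{LRSZ} P.~Lu, X.~Ren, E.~Sun, and Y.~Zhang. Generalized sorting with predictions. In \emph{SOSA}, 2021. arXiv:2011.00172.
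\bibitem{Raghavan} P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{Journal of Computer and System Sciences}, 37(2):130--143, 1988.
\bibitem{Seidel} R.~Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}. Springer, 1993.
\end{thebibliography}

\appendix
\section{Pseudocode}\label{sec:code}

Here \textsc{Poll}$(v,z)$ selects $z$ entries as in Proposition~\ref{prop:poll} and opens $v$ if the poll fails. The procedure \textsc{Extract} is that of Proposition~\ref{prop:extract}.

\medskip
\begin{algorithmic}[1]
\Procedure{ScoutSort}{$G$}
\State Predict all edges with $Q=n\Lambda/D$ and $W=nD$ \Comment{Determines the owners}
\State $R\gets V$; mark every $v$ closed and set $\mathrm{last}[v]\gets\infty$
\While{$R\neq\emptyset$} \Comment{One phase}
  \For{each closed $v\in R$}
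    \If{$|L(v)|\le16D$}
      \State Open $v$
    \ElsIf{$|L(v)|\le\frac{15}{16}\,\mathrm{last}[v]$}
      \State $\mathrm{last}[v]\gets|L(v)|$; \Call{Poll}{$v,s$}
    \EndIf
  \EndFor
  \State $P\gets\emptyset$; run the scout $\Explore(\{v\in R:v\text{ open}\},r)$ until it pauses
  \While{$R\neq\emptyset$ and $|P|<D$} \Comment{One round}
    \While{some closed $v\in R$ is not cleared}
      \State \Call{Poll}{$v,t$}
    \EndWhile
    \State Run $\Explore(\{v\in R:v\text{ open}\},1)$ until it pauses, with relation $<$
    \For{each $x$ in \Call{Extract}{$<$}, in order}
      \State Output $x$, move it from $R$ to $P$, and resume the scout until it pauses
    \EndFor
  \EndWhile
\EndWhile
\EndProcedure
\end{algorithmic}

\end{document}
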